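\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Degenerate Monge-Amp\`ere type equations]{On the Dirichlet problem for degenerate Monge-Amp\`ere type equations in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global second derivative estimate of Jiang, Trudinger and Yang for Monge-Amp\`ere type equations holds with no positive lower bound on the right hand side $B$, under the sharp condition $B^{1/(n-1)}\in C^{1,1}$. The matrix function is only assumed regular (A3w), and the domain is only assumed to carry an elliptic subsolution. When $B$ depends on the gradient, we need no further condition in dimension two. In higher dimensions we use a convexity condition, which we show cannot be omitted. Unique solvability in $C^{1,1}(\bar\Omega)$ follows. In particular the theorem of Guan, Trudinger and Wang extends to non-convex domains.
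\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{align}
\det\{D^2u-A(x,u,Du)\}&=B(x,u,Du) &&\text{in }\Omega,\label{eq}\\
u&=\varphi &&\text{on }\partial\Omega,\label{bc}
\end{align}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$, for a right hand side $B\ge0$ which may vanish. The function $A$ takes values in the symmetric matrices, and the arguments of $A$ and $B$ are written $(x,z,p)$. We put $w=D^2u-A(\cdot,u,Du)$, and call $u$ \emph{elliptic} if $w>0$ in $\Omega$ and \emph{degenerate elliptic} if $w\ge0$. The matrix $A$ is \emph{regular} if
\begin{equation}\label{A3w}
D^2_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0\qquad\text{whenever }\xi\cdot\eta=0 .
\end{equation}
This is the condition A3w of optimal transportation \cite{MTW,TW}, where it is necessary for regularity \cite{Loeper}.

When $\inf B>0$ and $A,B$ do not depend on $z$, Jiang, Trudinger and Yang \cite{JTY} proved that \eqref{A3w}, together with a subsolution taking the values $\varphi$, gives a global bound for $D^2u$. Jiang and Trudinger \cite{JT} extended this to general augmented Hessian equations. For equations generated by a cost, Jiang, Liu, Lu and Sun \cite{JLLS} have recently obtained global $W^{2,p}$ and $C^{2,\alpha}$ estimates. The constants in all these results depend on $\inf B$.

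In the degenerate case one can expect at most $u\in C^{1,1}$. For $A=0$ and uniformly convex $\Omega$, global $C^{1,1}$ regularity was proved by Caffarelli, Nirenberg and Spruck \cite{CNS} for $B=0$, by Krylov \cite{Kr89} for $B^{1/n}\in C^{1,1}$, and by P.~Guan, Trudinger and Wang \cite{GTW} for $B^{1/(n-1)}\in C^{1,1}$. B.~Guan \cite{GuanB} treated $A=0$, $B=0$ in non-convex domains. For $A\ne0$, Jiang, Shi and Yang \cite{JSY} proved interior estimates under strengthened forms of \eqref{A3w}, with $\log B$ semi-convex in $p$. The degenerate Dirichlet problem for Monge-Amp\`ere type equations is also studied by Andriyanova \cite{And}; we were unable to consult that paper and make no detailed comparison with it.

Here we remove the dependence on $\inf B$ from the theorems of \cite{JTY}, with the exponent of \cite{GTW}. We neither strengthen \eqref{A3w} nor restrict the shape of $\Omega$. As far as we know, the result is new even for $\det D^2u=f(x)$ in non-convex domains.

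Let $\cK_R=\bar\Omega\times\{|z|\le R\}\times\{|p|\le R\}$. Our hypothesis on $B$ in $\cK_R$ is the following.

\medskip
\noindent(B)\quad $B=e^{-H}g^{n-1}$, where $g\ge0$ and $g,H\in C^{1,1}(\cK_R)$. If $n\ge3$, both $g$ and $H$ are convex in $p$.
\medskip

For $n=2$ this says only that $0\le B\in C^{1,1}$, and we then take $H=0$. For any $n$, condition (B) holds if $B^{1/(n-1)}\in C^{1,1}$ is convex in $p$, and in particular if it is independent of $p$. Taking $H=\mu|p|^2$ with $\mu$ large, we see that it also holds if $B^{1/(n-1)}\in C^{1,1}$ and $\log B$ is semi-convex in $p$. This covers every product $f(x,z)b(x,z,p)$ with $f^{1/(n-1)}\in C^{1,1}$ and $0<b\in C^2$, and so every positive $B\in C^2$.

We write $|\cdot|_k$ for the norm of $C^k(\bar\Omega)$. Our first theorem reduces the estimate to the boundary.

\begin{theorem}\label{T1}
Let $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ be an elliptic solution of \eqref{eq}, and let $\ul u\in C^2(\bar\Omega)$ satisfy
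\begin{equation}\label{sub}
\ul w:=D^2\ul u-A(\cdot,u,D\ul u)\ge\delta I\quad\text{in }\Omega,\qquad\delta>0 .
\end{equation}
Let $R\ge|u|_1+|\ul u|_1+1$. Suppose that $A\in C^2(\cK_R)$ is regular and that $B$ satisfies {\rm(B)} with $g,H\in C^2(\cK_R)$. Then for every open set $\Omega'\subset\Omega$,
\[
\sup_{\Omega'}|D^2u|\le C\big(1+\sup_{\partial\Omega'}|D^2u|\big),
\]
where $C$ depends only on $n,\delta,R,|\ul u|_2$ and the $C^2(\cK_R)$ norms of $A,g,H$.
\end{theorem}

The main result is the full estimate.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, let $\partial\Omega\in C^4$ and $\varphi\in C^4(\bar\Omega)$. Suppose that $u=\ul u=\varphi$ on $\partial\Omega$ and $u\ge\ul u$ in $\Omega$. Then
\[
\sup_\Omega|D^2u|\le C,
\]
where $C$ depends only on the quantities in Theorem \ref{T1}, on $\Omega$ and on $|\varphi|_4$. In particular $C$ is independent of $\inf B$.
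\end{theorem}

In the setting of \cite{JTY} an elliptic subsolution satisfies \eqref{sub}, and it lies below $u$ by comparison. Thus Theorems \ref{T1} and \ref{T2} contain Theorems 1.1 and 1.2 of that paper.

For existence we need $C^1$ bounds. For these we keep the structure conditions of \cite{JTY}, which we do not claim to be optimal: $A$ and $B$ are independent of $z$, and for some $\mu_0>0$ and all $x,p$,
\begin{equation}\label{struct}
A(x,p)\ge-\mu_0(1+|p|^2)I,\qquad\lambda_{\max}(A(x,0))\ge0 .
\end{equation}

\begin{theorem}\label{T3}
Let $\partial\Omega\in C^{3,1}$ and $\varphi\in C^{3,1}(\bar\Omega)$. Let $A(x,p)$ satisfy \eqref{struct} and, almost everywhere, \eqref{A3w}. Suppose that for each $R$ we have $A\in C^{1,1}(\cK_R)$ and $B(x,p)$ satisfies {\rm(B)}. Assume there is $\ul u\in C^2(\bar\Omega)$ with $\ul u=\varphi$ on $\partial\Omega$ and
\[
\ul w=D^2\ul u-A(\cdot,D\ul u)>0,\qquad\det\ul w\ge B(\cdot,D\ul u)\qquad\text{on }\bar\Omega .
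\]
Then there is a unique $u\in C^{1,1}(\bar\Omega)$ which satisfies \eqref{bc} and, almost everywhere, $w\ge0$ and \eqref{eq}. Moreover $u\ge\ul u$.
\end{theorem}

The exponent $1/(n-1)$ and the class $C^{3,1}$ cannot be improved, even for $A=0$ \cite{Wang,CNS}. In Section 4 we show that the convexity in (B) cannot be omitted for any $n\ge3$, and that $\ul w>0$ cannot be relaxed to $\ul w\ge0$.

The difficulty lies in the double normal derivative. In \cite{JTY} it is estimated through a positive lower bound for the tangential part of $w$, and no such bound is available here. The proof in \cite{GTW} uses affine invariance and the convexity of $\Omega$, which are also unavailable. We follow instead the scheme of Krylov \cite{Kr89,Kr94}, as developed by Ivochkina, Trudinger and Wang \cite{ITW}. It consists of an interior estimate, then a one-sided bound for third derivatives on the boundary, then a barrier argument. That scheme was devised for operators without gradient terms, and for determinants it requires $B^{1/n}\in C^{1,1}$. Lemma \ref{weighted} supplies the first step for regular $A$ from the function $\ul u$ alone. Lemma \ref{third} carries out the second step with the exponent $1/(n-1)$. For the $2$-Hessian equation in strictly mean convex domains, the corresponding sharp exponent has recently been reached by Lyu \cite{Lyu}.

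Section 2 contains the barrier, the basic differential inequality and the proof of Theorem \ref{T1}. The boundary estimates and Theorem \ref{T2} are proved in Section 3. In Section 4 we prove Theorem \ref{T3}, give the two counterexamples and indicate some applications.

\section{Pogorelov type estimates}

Throughout this section the hypotheses of Theorem \ref{T1} are in force. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the quantities listed in the theorem being proved. We write $A_{ij}^k=D_{p_k}A_{ij}$ and $A_{ij}^{kl}=D^2_{p_kp_l}A_{ij}$. The subscripts $x_k,z,p$ on $A,g,H$ denote partial derivatives, while $D$ denotes differentiation in $x$ after substituting $(x,u,Du)$.

Let $\{w^{ij}\}=w^{-1}$, let $\lambda$ be the largest eigenvalue of $w$, and set
\[
\cT=\tr w^{-1},\quad\langle\eta,\eta'\rangle_*=w^{ij}\eta_i\eta'_j,\quad\|X\|^2=\tr(w^{-1}Xw^{-1}X),\quad\beta=\frac1{2(n-1)},
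\]
for vectors $\eta,\eta'$ and symmetric matrices $X$. Note that $|\eta|_*\le\sqrt\cT\,|\eta|$ and $|w\xi|^2\le\lambda w_{\xi\xi}$. The linearized operator is
\[
\cL=w^{ij}(D_{ij}-A^k_{ij}D_k)-b\cdot D,\qquad b=(n-1)g_p/g-H_p .
\]

We record three elementary facts. First, apply the arithmetic-geometric mean inequality to all the eigenvalues of $w^{-1}$, and then to the $n-1$ largest. Since $g$ is bounded, this gives
\begin{equation}\label{amgm}
c\le g^{-1/2}\le C(\det w)^{-1/n}\le C\cT,\qquad\lambda^{2\beta}g^{-1}\le C\cT .
\end{equation}
Second, a non-negative $C^2$ function $f$ on an interval $[0,l]$ satisfies $-f'(0)\le C\sqrt{f(0)}$, with $C$ depending on $l$ and its $C^2$ norm. Hence
\begin{equation}\label{sqrt}
|g_z|+|g_p|\le C\sqrt g,\qquad|b|\le Cg^{-1/2}\le C\cT .
\end{equation}
Third, splitting $\eta$ into its parts parallel and orthogonal to $\zeta$, we obtain from \eqref{A3w}
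\begin{equation}\label{reg}
A^{kl}_{ij}\zeta_i\zeta_j\eta_k\eta_l\ge-C|\zeta||\eta||\zeta\cdot\eta|,\qquad
w^{ij}A^{kl}_{ij}\eta_k\eta_l\ge-C|\eta||w^{-1}\eta| .
\end{equation}
The second inequality follows from the first by letting $\zeta$ run through the eigenvectors of $w$.

We shall also change coordinates. If $x=x(y)$ has Jacobian matrix $J$, then \eqref{eq} keeps its form, with $w$ replaced by $J^TwJ$ and with
\begin{equation}\label{change}
\tilde A(y,z,q)=J^TAJ+p_kD_y^2x_k,\qquad\tilde g=|\det J|^{2/(n-1)}g,\qquad\tilde H=H,
\end{equation}
where $A,g,H$ are evaluated at $(x,z,p)$ with $p=J^{-T}q$. Conditions \eqref{A3w} and (B) are preserved, and $\cL$ is unchanged as an operator on functions.

The barrier is that of \cite[Lemma 2.1]{JTY}, with the dependence on $g$ made explicit.

\begin{lemma}\label{barrier}
Let $v=u-\ul u$ and $\psi=(1-e^{-av})/a$. For every sufficiently large constant $a$,
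\begin{equation}\label{bar}
e^{av}\cL\psi\le-\frac\delta2\cT-\frac a2|Dv|_*^2+Cg^{-1/2},
\end{equation}
with $C$ independent of $a$. Given $c_1>0$, we can choose $a$, depending also on $c_1$, so that $e^{av}\cL\psi\le-\delta\cT/4$ wherever $|Dv|\ge c_1$.
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
v_{ij}-A^k_{ij}v_k=w_{ij}-\ul w_{ij}-\int_0^1(1-t)A^{kl}_{ij}(x,u,Du-tDv)v_kv_l\,dt .
\]
We use \eqref{sub}, \eqref{sqrt}, \eqref{reg} and $|w^{-1}Dv|\le\sqrt\cT|Dv|_*$ to get
\[
\cL v\le n-\delta\cT+C\sqrt\cT|Dv|_*+Cg^{-1/2}\le-\frac\delta2\cT+C|Dv|_*^2+Cg^{-1/2}.
\]
Since $e^{av}\cL\psi=\cL v-a|Dv|_*^2$, this proves \eqref{bar}. Next let $S=\frac\delta4I+\frac a2Dv\otimes Dv$. Then
\[
\frac\delta4\cT+\frac a2|Dv|_*^2=\tr(w^{-1}S)\ge n\Big(\frac{\det S}{\det w}\Big)^{1/n}\ge c\,(a|Dv|^2)^{1/n}g^{-1/2},
\]
which gives the last assertion.
\end{proof}

\begin{lemma}\label{diff}
Let $h\in C^2(\cK_R)$, and let $\xi$ be a constant vector with $|\xi|\le1$. Put $X=D_\xi w$ and $\gamma=D_\xi g/g$. Then
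\begin{align}
\cL u_k&=(n-1)g_{x_k}/g+O(\cT),\label{d1}\\
\cL[h(\cdot,u,Du)]&=h_{p_kp_l}w_{kl}+O(\cT+g^{-1}),\label{dh}\\
\cL u_{\xi\xi}&\ge\|X\|^2-(n-1)\gamma^2+\Big(\frac{n-1}gg_{pp}-H_{pp}\Big)(w\xi,w\xi)\label{d2}\\
&\qquad-C(\cT+g^{-1})(1+|w\xi|).\notag
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\log\det w=(n-1)\log g-H$ once and using \eqref{sqrt} gives \eqref{d1}. Formula \eqref{dh} follows from the chain rule, \eqref{d1} and the relations
\[
\cL u=O(\cT),\qquad w^{ij}u_{jk}=O(\cT),\qquad w^{ij}u_{ik}u_{jl}=w_{kl}+O(\cT).
\]
Differentiating twice gives
\[
w^{ij}D_{\xi\xi}w_{ij}=\|X\|^2-(n-1)\gamma^2+(n-1)g^{-1}D_{\xi\xi}g-D_{\xi\xi}H .
\]
Since $D^2u\,\xi=w\xi+O(1)$, each of the functions $h=A_{ij},g,H$ satisfies
\[
D_{\xi\xi}h=h_{p_k}u_{k\xi\xi}+h_{pp}(w\xi,w\xi)+O(1+|w\xi|).
\]
The terms containing $u_{k\xi\xi}$ are the first order part of $\cL u_{\xi\xi}$. Finally, \eqref{reg} with $\eta=w\xi$ gives $w^{ij}A^{kl}_{ij}(w\xi)_k(w\xi)_l\ge-C|w\xi|$, and \eqref{d2} follows.
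\end{proof}

Given $x_0\in\Omega$, we introduce \emph{adapted coordinates} $y$ by $x_k=x_{0,k}+y_k-\frac12A^k_{ij}y_iy_j$, with $A_{ij}^k$ evaluated at $(x_0,u(x_0),Du(x_0))$. We then write $x$ again for $x_0+y$. By \eqref{change}, the new $A^k_{ij}$ vanish at the point, so
\begin{equation}\label{codazzi}
\cL=w^{ij}D_{ij}-b\cdot D,\qquad D_kw_{ij}=u_{ijk}+O(1)\qquad\text{at }x_0 .
\end{equation}
We continue to write $|\xi|^2$ and $|Du|^2$ for the squared Euclidean lengths. In the new coordinates these are quadratic forms whose coefficients equal $\delta_{ij}$ at $x_0$ and have bounded derivatives there.

The next lemma is a Pogorelov computation in which the direction is allowed to vary with the point. This freedom plays the role of Krylov's quasiderivatives \cite{Kr89}. The cancellation of the term $(n-1)\gamma^2$ is in the spirit of P.~Guan \cite{GuanP} and B\l ocki \cite{Bl}.

\begin{lemma}\label{key}
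Let $G$ be a $C^2$ field of positive definite quadratic forms near $x_0\in\Omega$. Let $0\le s\le1$ and $\hat H=H(\cdot,u,Du)+s|Du|^2$. Suppose that
\[
Q(x,\xi)=e^{\hat H}\,w(\xi,\xi)/G(\xi,\xi)
\]
has a local maximum at $(x_0,\xi)$, where $|\xi|\le1\le w(\xi,\xi)$. In adapted coordinates extend $\xi$ by $\xi(x)=\xi+P(x-x_0)$, where $P$ is any matrix. Denote by $W$ and $G$ the functions $w(\xi(x),\xi(x))$ and $G(\xi(x),\xi(x))$, and put $\kappa=1+|w\xi|/W$. Then there is a vector
\begin{equation}\label{r}
r=W^{-1}\big(wP\xi-P^Tw\xi+O(1)\big)
\end{equation}
such that, at $x_0$,
\begin{equation}\label{main}
\begin{split}
0\ge{}&|D\log G+r|_*^2-\frac{\cL G}G+\Big(2s-\frac CW\Big)\tr w-C\big(\kappa\cT+|r|+\sqrt\cT|r|_*\big)\\
&-CW^{-2\beta}(\kappa+|P|)\big(|P|+|D_\xi\log G|+s\kappa W\big)\cT .
\end{split}
\end{equation}
The constants do not depend on $G$, $s$ or $P$.
\end{lemma}

\begin{proof}
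All computations are at $x_0$. Since $\lambda\ge W\ge1$, we have
\begin{equation}\label{small}
c\le g^{-1}\le CW^{-2\beta}\cT,\qquad1+|w\xi|\le\kappa W .
\end{equation}
Below, $w_{\xi\xi}$ and $X$ refer to the constant vector $\xi$. By \eqref{codazzi},
\begin{align*}
DW&=X\xi+2P^Tw\xi+O(1),\\
\cL W&=\cL w_{\xi\xi}+4\tr(w^{-1}XP)+2\tr(w^{-1}P^TwP)-2w(\xi,Pb)+O(\cT|P|).
\end{align*}
Put $Y=X+wP+P^Tw$. Then $Y(\xi,\xi)=D_\xi W$, and $Y\xi=DW+Wr$ with $r$ as in \eqref{r}. Also
\[
\|Y\|^2=\|X\|^2+4\tr(w^{-1}XP)+2\tr(w^{-1}P^TwP)+2\tr(P^2).
\]

We estimate $\cL w_{\xi\xi}$ by \eqref{d2}, and by \eqref{dh} with $h=A_{ij}\xi_i\xi_j$. The term containing $g_{pp}$ is non-negative if $n\ge3$. If $n=2$ it is at least $-CW\lambda/g\ge-CW\cT$, by \eqref{amgm}. Therefore
\begin{equation}\label{LW}
\begin{split}
\cL W\ge{}&\|Y\|^2-(n-1)\gamma^2-H_{pp}(w\xi,w\xi)\\
&-C\big(\kappa W\cT+\tr w+\cT|P|+|P|^2+\kappa W|P|g^{-1}\big).
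\end{split}
\end{equation}

Write $Y$ in a $w$-orthonormal basis whose first vector is $\xi/\sqrt W$. Keeping the first row and the remaining diagonal entries, we find
\[
\|Y\|^2\ge\frac{|Y\xi|_*^2}W+\frac1{n-1}\Big(\tr(w^{-1}Y)-\frac{Y(\xi,\xi)}W\Big)^2 .
\]
The equation gives $\tr(w^{-1}Y)=(n-1)\gamma-D_\xi H+2\tr P$. At the maximum we have
\begin{equation}\label{crit}
D\log W=D\log G-D\hat H .
\end{equation}
So $D_\xi H$ cancels, and the expression in brackets equals $(n-1)\gamma+\vartheta$, where
\[
\vartheta=2\tr P-D_\xi\log G+sD_\xi|Du|^2 .
\]
Since $|\gamma|\le C\kappa W/g$ and $|D_\xi|Du|^2|\le C\kappa W$, it follows that
\begin{equation}\label{YY}
\|Y\|^2-(n-1)\gamma^2\ge W|D\log W+r|_*^2-C\kappa Wg^{-1}\big(|P|+|D_\xi\log G|+s\kappa W\big).
\end{equation}

Next, $w\ge w\xi\otimes w\xi/W$ and $H$ is convex in $p$. Hence \eqref{dh} gives
\begin{equation}\label{LH}
\cL\hat H\ge W^{-1}H_{pp}(w\xi,w\xi)+2s\tr w-C\cT .
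\end{equation}
At the maximum,
\[
0\ge\frac{\cL W}W-|D\log W|_*^2+\cL\hat H-\frac{\cL G}G+|D\log G|_*^2 .
\]
We insert \eqref{LW}, \eqref{YY} and \eqref{LH}. By \eqref{crit},
\[
|D\log W+r|_*^2-|D\log W|_*^2+|D\log G|_*^2=|D\log G+r|_*^2-2\langle D\hat H,r\rangle_* .
\]
Finally $D\hat H=w\hat H_p+O(1)$, so $|\langle D\hat H,r\rangle_*|\le C|r|+C\sqrt\cT|r|_*$. Using \eqref{small} for the remaining terms, we obtain \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $a$ so that \eqref{bar} holds. Take $s=0$ and $G(\xi,\xi)=e^{N\psi}|\xi|^2$, with $N\ge1$. Suppose that the maximum of $Q$ over $\bar\Omega'\times S^{n-1}$ is attained at a point of $\Omega'$ where $W\ge1$. Then $\xi$ is an eigenvector for $\lambda$, so $\kappa=2$ and $\tr w\le nW$.

We apply Lemma \ref{key} with $P=0$, so that $r=O(1/W)$. By \eqref{bar} and \eqref{small},
\[
|D\log G+r|_*^2-\frac{\cL G}G\ge-\cL\log G+2\langle D\log G,r\rangle_*\ge(cN-C-CNW^{-2\beta})\cT .
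\]
Thus \eqref{main} gives $0\ge cN-C-CNW^{-2\beta}$. Fixing $N$ large, we conclude that $W\le C$, and the theorem follows.
\end{proof}

\section{Boundary estimates}

We now assume the hypotheses of Theorem \ref{T2}. Let $d$ be the distance to $\partial\Omega$. Subtract from $\ul u$ a small multiple of a non-negative $C^2$ function which equals $d$ near $\partial\Omega$. This preserves \eqref{sub}, with $\delta/2$ in place of $\delta$, and gives $cd\le v\le Cd$ near $\partial\Omega$.

Since $D^2v\ge-CI$, Taylor's formula along the normals gives $Dv\cdot Dd\ge v/d-Cd$. Hence $|Dv|\ge c$ in a layer $\{d<d_1\}$ in which $d\in C^4$. By Lemma \ref{barrier} we may fix $a$ so that
\begin{equation}\label{psi}
\cL\psi\le-c\cT,\qquad cd\le\psi\le Cd\qquad\text{in }\{0<d<d_1\}.
\end{equation}

Take a boundary point as origin and flatten the boundary, using \eqref{change}. For a fixed small $\rho>0$, the half ball $B^+_{4\rho}=\{|x|<4\rho,\ x_n>0\}$ then corresponds to a part of the layer. We regard $\varphi$ as a function of $x'=(x_1,\dots,x_{n-1})$. The argument just used also gives $\psi_n\ge c$. For $y$ with $y_n=0$ and $|y|\le\rho$, put $\chi_y=\psi+\theta|x-y|^2$. With $\theta>0$ fixed small,
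\begin{equation}\label{chi}
\cL\chi_y\le-c\cT,\qquad\chi_y\ge\theta|x-y|^2,\qquad D_n\chi_y\ge c\qquad\text{in }B^+_{3\rho}.
\end{equation}

From a point of $B^+_{3\rho}$ one can move a distance $\rho$ in the directions $e_n$ and $\pm e_\alpha$, $\alpha<n$. As in \eqref{sqrt}, this gives
\begin{equation}\label{gx}
|g_{x_\alpha}|\le C\sqrt g,\qquad g_{x_n}\ge-C\sqrt g .
\end{equation}
By \eqref{d1} and \eqref{amgm} we therefore have
\begin{equation}\label{Lun}
|\cL u_\alpha|\le C\cT,\qquad\cL u_n\ge-C\cT .
\end{equation}
The maximum principle in $B^+_\rho(y)$ now gives $|D_\alpha(u-\varphi)|\le C\chi_y$. Taking $y=(x',0)$, we find $|D_\alpha(u-\varphi)|\le Cx_n$ in $B_\rho^+$. Together with the boundary condition this yields the tangential and mixed estimates
\begin{equation}\label{mixed}
|u_{\alpha\alpha'}(0)|+|u_{\alpha n}(0)|\le C,\qquad\alpha,\alpha'<n .
\end{equation}
The functions $D_\alpha(\ul u-\varphi)$ and $D_\alpha d$ are also $O(x_n)$. So, in the original coordinates,
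\begin{equation}\label{Dpsi}
D\psi=O(1)\,Dd+O(d)\qquad\text{in }\{0<d<d_1\},
\end{equation}
where the first $O(1)$ is a scalar.

It remains to bound $u_{nn}(0)$. We begin with a weighted interior estimate. Estimates of this form for Bellman equations with constant coefficients go back to Krylov \cite{Kr89,Kr94}; see also Zhou \cite{Zhou}.

\begin{lemma}\label{weighted}
In $\{0<d<d_1\}$ we have, for every $\xi\in\R^n$,
\[
w(\xi,\xi)\le C\Big(|\xi|^2+\frac{(D_\xi d)^2}d\Big).
\]
\end{lemma}

\begin{proof}
Let $K\ge2$ and $0<\epsilon<d_0<\min(d_1,1/K)$. We shall fix these in the order $K,d_0,\epsilon$, and within this proof $c$ and $C$ do not depend on them. Put
\[
\sigma=K^{-2},\qquad N=1+\sigma,\qquad t=\psi+\epsilon,\qquad Z=D_\xi d/d,
\]
and define
\[
G_0(\xi,\xi)=|\xi|^2+K\psi Z^2,\qquad G=t^NG_0 .
\]
Let $\Lambda$ be the supremum of $w(\xi,\xi)/G(\xi,\xi)$ over $0<d\le d_0$ and $\xi\ne0$. It is finite because $u\in C^2(\bar\Omega)$. It suffices to bound $\Lambda$, since Theorem \ref{T1} then bounds $w$ in $\{d\ge d_0\}$.

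Assume $\Lambda\ge1$, and consider the function $Q$ of Lemma \ref{key} with $s=\Lambda^{\beta-1}$. Its supremum over the same set lies between $c\Lambda$ and $C\Lambda$. There are three cases.

\smallskip
\emph{Case 1: the supremum is attained at $(x_0,\xi)$ with $0<d(x_0)<d_0$.}
Normalize $\xi$ by $G_0(\xi,\xi)=1$. Then
\begin{equation}\label{norm}
|\xi|\le1,\qquad KdZ^2\le C,\qquad d|Z|\le C/K,\qquad c\epsilon^N\Lambda\le W\le C\Lambda,
\end{equation}
and we may assume $W\ge1$. Use adapted coordinates at $x_0$, and put $\nu=Dd(x_0)$ and $E=D^2d(x_0)$. Maximality with respect to $\xi$ gives
\[
w\xi=W\Big(\xi+K\frac\psi dZ\nu\Big).
\]
Hence $\kappa\le C(1+K|Z|)$. Moreover $|w\xi|_*=\sqrt W$ and $|\xi|_*\le\sqrt\cT$, so the same identity gives $K|Z||\nu|_*\le C\sqrt\cT$. With \eqref{Dpsi} and \eqref{norm} we obtain
\begin{equation}\label{extra}
|Z|\,\big(|\nu|_*+|D\psi|_*\big)\le C\sqrt\cT/K .
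\end{equation}

We choose
\[
P=\frac Z2I+\nu m^T,\qquad m=\frac Z2\nu-E\xi .
\]
By \eqref{norm} and \eqref{extra},
\[
|P|+|m|\le C(1+|Z|),\qquad|m|_*\le C\sqrt\cT,\qquad|m\cdot\xi|\le\tfrac12dZ^2+C\le C .
\]
The multiple of $I$ drops out of \eqref{r}, leaving $Wr=(m\cdot\xi)w\nu-(w\xi\cdot\nu)m+O(1)$. Thus
\begin{equation}\label{rest}
|r|_*\le\frac{C\sqrt{\tr w}}W+C(1+K|Z|)\sqrt\cT,\qquad|r|\le\frac{C\tr w}W+C(1+K|Z|)^2 .
\end{equation}

Now regard $Z$ and $G_0$ as functions of $x$, evaluated on the field $\xi(x)$. At $x_0$ we have $D(D_\xi d)=E\xi+P^T\nu=Z\nu$, which means that $DZ=0$. Consequently
\begin{align*}
d\,\cL Z&=w^{ij}\big(D_{ij}(D_\xi d)-Zd_{ij}\big)\\
&=w^{ij}d_{ijk}\xi_k+2\tr(w^{-1}EP)-Z\tr(w^{-1}E)\\
&=w^{ij}d_{ijk}\xi_k+2\langle E\nu,m\rangle_*=O(\cT).
\end{align*}
The curvature terms $Z\tr(w^{-1}E)$ have cancelled. This is the reason for the coefficient $Z/2$ in $P$, and it is why $\partial\Omega$ need not be convex in any sense.

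We also have $D|\xi|^2=O(1+|P|)$ and $\cL|\xi|^2=O((1+|P|)^2\cT)$. So \eqref{psi} and \eqref{extra} give
\begin{equation}\label{G0}
\begin{split}
|DG_0|_*&\le KZ^2|D\psi|_*+C(1+|Z|)\sqrt\cT\le C(1+|Z|)\sqrt\cT,\\
\cL G_0&\le\big(-cKZ^2+CK|Z|+CZ^2+C\big)\cT .
\end{split}
\end{equation}
By \eqref{Dpsi}, $|D_\xi\psi|\le Cd(1+|Z|)$. With \eqref{norm} this yields
\begin{equation}\label{DxiG}
|D_\xi\log G|\le C(1+|Z|).
\end{equation}

Since $G_0=1$ at $x_0$,
\[
D\log G=\frac{ND\psi}t+DG_0,\qquad
\frac{\cL G}G=\frac{N\cL\psi}t+\frac{N\sigma|D\psi|_*^2}{t^2}+\frac{2N\langle D\psi,DG_0\rangle_*}t+\cL G_0 .
\]
Because $2\sigma\le1$ and $2|\eta+\eta'|_*^2\ge|\eta|_*^2-2|\eta'|_*^2$, we have
\[
|D\log G+r|_*^2-\frac{N\sigma|D\psi|_*^2}{t^2}\ge\frac{\sigma^2|D\psi|_*^2}{t^2}-2\sigma|DG_0+r|_*^2 .
\]
By \eqref{rest} and \eqref{G0}, and since $\sigma K^2=1$,
\[
2\sigma|DG_0+r|_*^2\le C(1+Z^2)\cT+C\tr w/W .
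\]
By \eqref{extra} and \eqref{G0},
\[
\frac{2N|\langle D\psi,DG_0\rangle_*|}t\le\frac{C\cT}{Kt}+\frac{C|D\psi|_*\sqrt\cT}t
\le\frac{C\cT}{Kt}+\frac{\sigma^2|D\psi|_*^2}{t^2}+CK^4\cT .
\]
We insert these estimates in \eqref{main}, together with \eqref{psi} and \eqref{rest}--\eqref{DxiG}. The last term of \eqref{rest} is absorbed using $1\le CW^{-2\beta}\cT$. The result is
\begin{equation}\label{final}
\begin{split}
0\ge{}&\Big[\frac{c-C/K}t+(cK-C)Z^2-CK|Z|-CK^4\Big]\cT+\Big(2s-\frac CW\Big)\tr w\\
&-CW^{-2\beta}(1+sW)(1+K|Z|)^2\cT .
\end{split}
\end{equation}

Fix $K$ so large that $c-C/K\ge c/2$ and $cK-C\ge cK/2\ge2$. Since $t\le Cd_0$, we can then fix $d_0$ so small that the square bracket is at least $1+Z^2$. These choices do not involve $\epsilon$. By \eqref{norm} and the choice of $s$,
\[
sW\ge c\epsilon^N\Lambda^\beta,\qquad W^{-2\beta}(1+sW)\le C\epsilon^{-2\beta N}\Lambda^{-\beta}.
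\]
Hence the right side of \eqref{final} is positive once $\Lambda$ exceeds a constant depending on $\epsilon$ and the data. This bounds $\Lambda$ in Case 1.

\smallskip
\emph{Case 2: the supremum is attained where $d=d_0$.}
On $\{d=\epsilon\}$ we have $G(\xi,\xi)\le CK\epsilon^\sigma|\xi|^2$, and so $w\le CK\epsilon^\sigma\Lambda I$. Theorem \ref{T1} with $\Omega'=\{d>\epsilon\}$ gives $w\le C(1+K\epsilon^\sigma\Lambda)I$ on $\{d=d_0\}$. There $G(\xi,\xi)\ge cd_0^N|\xi|^2$, so
\[
\Lambda\le Cd_0^{-N}(1+K\epsilon^\sigma\Lambda).
\]
We now fix $\epsilon$ so small that $Cd_0^{-N}K\epsilon^\sigma\le1/2$. This bounds $\Lambda$.

\smallskip
\emph{Case 3: there is a maximizing sequence $(x_j,\xi_j)$ with $|\xi_j|=1$ and $d(x_j)\to0$.}
Since $w$ is a bounded function, the sequence $G(\xi_j,\xi_j)$ is bounded, and this forces $D_{\xi_j}d\to0$. A subsequence of $\xi_j$ therefore converges to a vector tangent to $\partial\Omega$. By \eqref{mixed}, $\Lambda\le C\epsilon^{-N}$.
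\end{proof}

We shall need an elementary variant of the inequality behind \eqref{sqrt}.

\begin{lemma}\label{ode}
Let $f>0$ and $\Phi$ be $C^1$ functions on $[-\rho,\rho]$. Suppose that $|f'-\Phi|\le\mu\sqrt f$, $|\Phi'|\le\mu^2$ and $f(0)\le\mu^2\rho^2$. Then $|f'(0)|\le5\mu\sqrt{f(0)}$.
\end{lemma}

\begin{proof}
Put $l=\sqrt{f(0)}$. If the conclusion fails, then after a reflection $\Phi(0)<-4\mu l$. So $\Phi<-3\mu l$ on $[0,l/\mu]$, and $f'<-2\mu l$ at each point of this interval where $f\le l^2$. Thus $f$ decreases on the interval and $f(l/\mu)<-l^2$, a contradiction.
\end{proof}

We return to the flattened coordinates, and put $M=1+\sup_\Omega\lambda$.

\begin{lemma}\label{third}
For every unit vector $\xi$ with $\xi_n=0$,
\[
u_{\xi\xi}(x',x_n)\le\varphi_{\xi\xi}(x')+CM^{1-\beta}x_n\qquad\text{for }|x'|\le\rho,\ 0<x_n<\rho .
\]
\end{lemma}

\begin{proof}
Since $D_\xi d=O(x_n)$, Lemma \ref{weighted} shows that in $B^+_{3\rho}$
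\begin{equation}\label{tang}
w_{\xi\xi}+|u_{\xi\xi}|+|\psi_{\xi\xi}|\le C,\qquad|w\xi|^2\le C\lambda .
\end{equation}
By \eqref{sqrt} and \eqref{gx}, $\gamma^2\le C(1+\lambda)/g$. By \eqref{amgm}, $\lambda/g\le CM^{1-2\beta}\cT$. Since $\beta\le1/2$, inequality \eqref{d2} therefore gives
\begin{equation}\label{Ltan}
\cL u_{\xi\xi}\ge\|X\|^2-CM^{1-\beta}\cT-Cg^{-1}.
\end{equation}

Fix $y$ with $y_n=0$ and $|y|\le\rho$. Let $\ell=\ell(x')$ be the first order Taylor polynomial of $\varphi_{\xi\xi}$ at $y$. Put
\[
\zeta=u_{\xi\xi}-\ell-\Gamma\chi_y,\qquad\Gamma=C_1M^{1-\beta},
\]
where $C_1\ge1$ is large; the constants $c,C$ below do not depend on it. It suffices to prove that $\zeta\le0$ in $B^+_{2\rho}(y)$, for then we evaluate at $y+x_ne_n$.

By \eqref{chi} and \eqref{tang}, $\zeta\le0$ where $x_n=0$ and where $\rho\le|x-y|\le2\rho$. Suppose that $\zeta$ has a positive maximum $m_0$. It is attained at a point $\bar x\in B^+_\rho(y)$, and there \eqref{chi} and \eqref{Ltan} give
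\begin{equation}\label{contra}
\|X\|^2+c\Gamma\cT\le Cg^{-1}.
\end{equation}
If $\lambda(\bar x)\ge1$, this contradicts \eqref{amgm} for large $C_1$. So $\lambda(\bar x)<1$, and in particular $|D^2u(\bar x)|\le C$. In this case we must use the term $\|X\|^2$.

Let $q=X\xi$ at $\bar x$. From $D\zeta(\bar x)=0$ and \eqref{chi},
\begin{equation}\label{qn}
q_n=u_{\xi\xi n}+O(1)=\Gamma D_n\chi_y+O(1)\ge c\Gamma .
\end{equation}
We next show that $q\cdot\xi$ is small. For $|\tau|\le\rho$ let
\[
f(\tau)=\big(\ell+\Gamma\chi_y+m_0-A_{\xi\xi}(\cdot,u,Du)\big)(\bar x+\tau\xi),\qquad A_{\xi\xi}=A_{ij}\xi_i\xi_j .
\]
Since $\zeta\le m_0$, we have $f\ge w_{\xi\xi}>0$ along this segment, with equality at $\tau=0$. Hence $f(0)=w_{\xi\xi}(\bar x)<1$ and $f'(0)=q\cdot\xi$. Moreover $f'=\Phi-A^k_{\xi\xi}(w\xi)_k$, where
\[
\Phi=D_\xi\ell+\Gamma D_\xi\chi_y-\xi\cdot(A_{\xi\xi})_x-(A_{\xi\xi})_zu_\xi-A^k_{\xi\xi}A_{kj}\xi_j .
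\]
Apart from $\Gamma D_\xi\chi_y$, this is a $C^1$ function of $(x,u,Du)$. So \eqref{tang} gives
\[
|\Phi'|\le C(\Gamma+\sqrt M),\qquad|f'-\Phi|\le C|w\xi|\le C\sqrt{Mf}.
\]
Lemma \ref{ode} applies with $\mu^2=C(M+\Gamma)$. Since $M+\Gamma\le2\Gamma^2/C_1$, it gives
\begin{equation}\label{qxi}
|q\cdot\xi|\le CC_1^{-1/2}\,\Gamma\sqrt{w_{\xi\xi}}\qquad\text{at }\bar x .
\end{equation}

Put $\hat q=q-(q\cdot\xi)w\xi/w_{\xi\xi}$, so that $\hat q\cdot\xi=0$. At $\bar x$ we have $|w\xi|\le\sqrt{w_{\xi\xi}}$. Hence \eqref{qn} and \eqref{qxi} give $|\hat q|\ge c\Gamma$ for large $C_1$. Also $\langle\hat q,w\xi\rangle_*=0$, and therefore
\[
\|X\|^2\ge|q|_*^2/w_{\xi\xi}\ge|\hat q|_*^2/w_{\xi\xi}.
\]
The restriction of the form $w^{-1}$ to the hyperplane $\xi^\perp$ has determinant $w_{\xi\xi}/\det w$. On this hyperplane the matrix $S=c\Gamma I+\hat q\otimes\hat q/w_{\xi\xi}$ has determinant at least $(c\Gamma)^{n-2}|\hat q|^2/w_{\xi\xi}$. The arithmetic-geometric mean inequality in dimension $n-1$ now yields
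\[
\|X\|^2+c\Gamma\cT\ge\tr_{\xi^\perp}(w^{-1}S)\ge(n-1)\Big(\frac{(c\Gamma)^{n-2}|\hat q|^2}{\det w}\Big)^{1/(n-1)}\ge c\Gamma g^{-1}.
\]
The factor $w_{\xi\xi}$, for which we have no lower bound, has cancelled. For large $C_1$ this contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{third}, for each small $x_n>0$ the function
\[
x'\mapsto\frac{u(x',x_n)-\varphi(x')}{x_n}-CM^{1-\beta}|x'|^2
\]
is concave in $\{|x'|\le\rho\}$. Letting $x_n\to0$, we obtain
\[
u_n(x',0)\le u_n(0)+\sum_{\alpha<n}u_{n\alpha}(0)x_\alpha+CM^{1-\beta}|x'|^2 .
\]
The coefficients $u_{n\alpha}(0)$ are bounded, by \eqref{mixed}. So \eqref{chi}, \eqref{Lun} and the maximum principle give, with a larger $C$,
\[
u_n-u_n(0)-\sum_{\alpha<n}u_{n\alpha}(0)x_\alpha\le CM^{1-\beta}\chi_0\qquad\text{in }B^+_\rho .
\]
Both sides vanish at the origin, and therefore $u_{nn}(0)\le CM^{1-\beta}$. The lower bound for $u_{nn}(0)$ comes from $w\ge0$.

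The origin was an arbitrary boundary point, so $\sup_{\partial\Omega}|D^2u|\le CM^{1-\beta}$. Theorem \ref{T1} now gives $M\le CM^{1-\beta}$, that is, $M\le C$.
\end{proof}

\section{Existence theorem, examples and applications}

We use the following result from \cite[Theorem 1.3 and Section 4]{JTY}. Suppose that $\partial\Omega$, $\varphi$, $A(x,p)$ and $B(x,p)$ are smooth, that $A$ is regular and satisfies \eqref{struct}, and that $\inf B>0$. Suppose also that there is a smooth elliptic subsolution $\ul u$ with boundary values $\varphi$. Then \eqref{eq}--\eqref{bc} has an elliptic solution $u\in C^\infty(\bar\Omega)$ with $u\ge\ul u$. Moreover $|u|_1$ is bounded in terms of $n,\Omega,\mu_0$ and $|\ul u|_2$, independently of $B$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Existence.} The set $\bar\Omega$ is the image of the closure of a smooth domain under a $C^{3,1}$ diffeomorphism. By \eqref{change} this map preserves all the hypotheses, so we may assume that $\partial\Omega$ is smooth. Choose smooth $\varphi_j\to\varphi$ in $C^3$, with $|\varphi_j|_4$ bounded. Choose smooth $\ul u_j\to\ul u$ in $C^2$, with $\ul u_j=\varphi_j$ on $\partial\Omega$.

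We mollify $A$ in $(x,p)$, using a partition of unity in $x$ and small inward translations near $\partial\Omega$. Regularity says that $A_{ij}\xi_i\xi_j$ is convex in $p$ along lines orthogonal to $\xi$, and these operations preserve that property. After adding $o(1)I$, we obtain smooth regular matrices $A_j\to A$. They are bounded in $C^2(\cK_R)$ for each $R$, and they satisfy \eqref{struct} with a fixed larger $\mu_0$.

Let $R_0$ be the resulting bound for the $C^1$ norm of solutions, and put $R=R_0+|\ul u|_1+2$. Take $g,H$ from (B) on $\cK_{R+2}$, and mollify them in the same way to get $g_j,H_j$. This preserves the sign of $g$ and convexity in $p$. Choose $c_0>0$ with $2c_0\le(e^{H(\cdot,D\ul u)}\det\ul w)^{1/(n-1)}$ on $\bar\Omega$, and set
\[
B_j=e^{-H_j}\big((1-\epsilon_j)g_j+\epsilon_jc_0\big)^{n-1}\qquad\text{in }\cK_R .
\]
Extend $B_j$ smoothly to all $p$, with positive infimum. If $\epsilon_j\to0$ slowly enough, then $\ul u_j$ is an elliptic subsolution of the $j$th problem for large $j$.

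Let $u_j\ge\ul u_j$ be the smooth solutions. By Theorem \ref{T2} they are bounded in $C^2(\bar\Omega)$. A subsequence converges in $C^1(\bar\Omega)$, and weakly$^*$ in $W^{2,\infty}(\Omega)$, to a function $u\ge\ul u$ with $w\ge0$. The determinant in \eqref{eq} is a linear combination of minors of $D^2u_j$ with uniformly convergent coefficients. Minors are weakly$^*$ continuous, so $u$ satisfies \eqref{eq} almost everywhere.

\smallskip
\emph{Uniqueness.} Put $F=\det^{1/n}$ and $f=B^{1/n}$. By \eqref{sqrt}, $f$ is Lipschitz in $p$ on bounded sets. Let $L$ be its Lipschitz constant on a ball containing the gradients below. Let $u_1,u_2$ be solutions, with augmented Hessians $w_1,w_2$.

The function $\hat u=\ul u+\alpha e^{kx_1}$ has augmented Hessian
\[
\hat w\ge\ul w+\alpha e^{kx_1}(k^2e_1\otimes e_1-CkI).
\]
Taking $k$ large and then $\alpha>0$ small, we make it a strict subsolution. Hence there is $\eta>0$ with
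\[
\hat w\ge2\eta I,\qquad F(\hat w-\eta I)\ge f(\cdot,D\hat u)+2\eta .
\]
Let $v=\hat u-u_1$, $\tilde u=u_1+\epsilon e^{Kv}/K$ and $\tau=\epsilon e^{Kv}$, with $\epsilon$ so small that $\tau<1$. Then $D\tilde u=(1-\tau)Du_1+\tau D\hat u$. The first inequality in \eqref{reg}, applied to $A_j$ and passed to the limit, gives
\[
(1-\tau)A(\cdot,Du_1)+\tau A(\cdot,D\hat u)-A(\cdot,D\tilde u)\ge-\tau(\eta I+C_\eta Dv\otimes Dv).
\]
So the augmented Hessian of $\tilde u$ satisfies, almost everywhere,
\[
\tilde w\ge(1-\tau)w_1+\tau S,\qquad S=\hat w-\eta I+(K-C_\eta)Dv\otimes Dv .
\]
For large $K$ we have $F(S)\ge f(\cdot,D\hat u)+\eta+2L|Dv|$. This is clear where $2L|Dv|\le\eta$, and elsewhere $F(S)\ge cK^{1/n}$. By the concavity of $F$,
\begin{equation}\label{strict}
F(\tilde w)\ge f(\cdot,D\tilde u)+\tau\eta\qquad\text{almost everywhere.}
\end{equation}

Suppose that $\tilde u-u_2$ has an interior maximum at $\bar x$. By Bony's maximum principle \cite{Bony}, there are points $x_j\to\bar x$, outside any given null set, at which $D^2(\tilde u-u_2)\le o(1)I$. Since $D\tilde u(\bar x)=Du_2(\bar x)$, we get $\tilde w\le w_2+o(1)I$ at these points. This contradicts \eqref{strict}. So the maximum of $\tilde u-u_2$ is attained on $\partial\Omega$. Letting $\epsilon\to0$ gives $u_1\le u_2$, and equality follows by symmetry.
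\end{proof}

The next theorem shows that for $n\ge3$ the condition $B^{1/(n-1)}\in C^{1,1}$ alone is not enough when $B$ depends on the gradient.

\begin{theorem}\label{T4}
Let $n\ge3$, $A=0$ and $\Omega=\{|x|<1/10\}$. There are smooth elliptic solutions $u_\epsilon$, $0<\epsilon<1/2$, of equations $\det D^2u=g_\epsilon(x,Du)^{n-1}$ such that $|D^2u_\epsilon(0)|\to\infty$ as $\epsilon\to0$, while all hypotheses of Theorem \ref{T2} except the convexity of $g_\epsilon$ hold uniformly in $\epsilon$.
\end{theorem}

\begin{proof}
Let $\varrho=(\epsilon^2+|x'|^2)^{1/2}$. Define $s=s(x)\in(-1,1)$ by $x_n=s^9/9+\varrho^8s$, and put
\[
u_\epsilon=sx_n-\frac{s^{10}}{90}+\varrho^8\Big(1-\frac{s^2}2\Big).
\]
The right side is stationary with respect to $s$. Hence $D_nu_\epsilon=s$ and
\[
D^2u_\epsilon=\Big(1-\frac{s^2}2\Big)D^2(\varrho^8)+(s^8+\varrho^8)Ds\otimes Ds,\qquad D_ns=\frac1{s^8+\varrho^8}.
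\]
The matrix $D^2(\varrho^8)$ has a vanishing last row and column, and its remaining block is $8\varrho^6(I+6x'\otimes x'/\varrho^2)$. So $D^2u_\epsilon>0$, and the equation holds with
\[
g_\epsilon(x,p)=8\omega(p_n)\,\varrho^6\Big(1+\frac{6|x'|^2}{\varrho^2}\Big)^{1/(n-1)}(p_n^8+\varrho^8)^{-1/(n-1)} .
\]
Here $\omega\ge0$ is smooth, has compact support, and equals $1-p_n^2/2$ on $[-1,1]$.

By homogeneity in $(p_n,x',\epsilon)$, and since $n\ge3$, the derivatives of order $j$ of the last factor are $O(\varrho^{-4-j})$. Therefore the derivatives of $g_\epsilon$ of order $j\le2$ are $O(\varrho^{2-j})$, and so are uniformly bounded.

The norms $|u_\epsilon|_1$ are bounded. Near $\partial\Omega$ we have $s^8+\varrho^8\ge c$, so $u_\epsilon$ is bounded in $C^4$ there. Multiplying by a fixed cut-off function, we obtain boundary data $\varphi_\epsilon$ bounded in $C^4(\bar\Omega)$. For a fixed large $C$, the function $\varphi_\epsilon+C(|x|^2-1/100)$ is a uniformly convex strict subsolution, and it lies below $u_\epsilon$ by comparison. But $D_{nn}u_\epsilon(0)=\epsilon^{-8}$.
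\end{proof}

\begin{remark}
A degenerate elliptic subsolution is not sufficient in Theorem \ref{T3}. Take $A=0$, $B=0$, $\Omega=\{|x'|^4+x_n^2<1\}$, and the smooth convex function $\ul u=\varphi=|x'|^6+2x_n^2$. The unique convex solution is $u=(1-x_n^2)^{3/2}+2x_n^2$, which is not in $C^{1,1}(\bar\Omega)$.
\end{remark}

We close with some applications. When $A=0$, conditions \eqref{A3w} and \eqref{struct} hold trivially. Let $f\ge0$ with $f^{1/(n-1)}\in C^{1,1}(\bar\Omega)$. Theorem \ref{T3} then solves $\det D^2u=f$ in $C^{1,1}(\bar\Omega)$, with $C^{3,1}$ boundary values, in any bounded $C^{3,1}$ domain which carries a subsolution with those values and with positive definite Hessian on $\bar\Omega$. Uniformly convex domains always carry one, and this recovers the theorem of \cite{GTW}. The choice $f=0$ gives the regularity proved in \cite{GuanB} for the homogeneous equation. With $B=f(x)(1+|p|^2)^{(n+2)/2}$ we obtain $C^{1,1}$ graphs of prescribed non-negative Gauss curvature over non-convex domains, given such a subsolution.

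In optimal transportation with a cost $c\in C^4$, the map $Y(x,p)$ is defined by $D_xc(x,Y)=p$. Assuming that it is well defined and that $\det D^2_{xy}c\ne0$, we have
\[
A=D_x^2c(x,Y),\qquad B=|\det D^2_{xy}c(x,Y)|\,\frac{f(x)}{f^*(Y)} .
\]
If the target density $f^*$ is positive and of class $C^2$, then (B) holds whenever $f^{1/(n-1)}\in C^{1,1}(\bar\Omega)$. Thus our results apply to costs satisfying only A3w, with source densities that may vanish anywhere in $\bar\Omega$. Since Theorems \ref{T1} and \ref{T2} allow dependence on $u$, they apply in the same way to prescribed Jacobian equations with a regular matrix function.

\end{document}
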